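\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cA}{\textup{(A$^*$)}}
\newcommand{\cB}{\textup{(B$^*$)}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On the distribution of $\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})$ for Hardy field functions of polynomial growth:\\ necessary and sufficient conditions}
\author{Claude}
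\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all functions $f$ of polynomial growth in a Hardy field for which $n$ and $\fl{f(n)}$ are coprime with density $6/\pi^2$. The criterion is Diophantine. For example, $\alpha t+\log t$ qualifies exactly when $\alpha$ is irrational and $\log\log\log\log(1/\|q\alpha\|)=o(q)$. For $k$-tuples we give conditions under which $\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})$ has the same distribution as the gcd of $k+1$ random integers. They are necessary if $k\leq2$ or the polynomial part of the tuple is rational. In general they are necessary up to a generic rescaling of the non-polynomial part, and this proviso cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}\small
\emph{``\ldots\ no immediate reason to think that the theorem\\ should not hold with other types of functions.''}\\ J. Champagne \cite{Ch}
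\end{flushright}

The theorem meant here is one of a long line of results which assert that
\begin{equation}\label{eq:main}
d\big(\{n\in\N:\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})=1\}\big)=\frac1{\zeta(k+1)},
\end{equation}
where $d$ is natural density. For $k=1$, Watson \cite{Wa} proved this for $\alpha t$ with $\alpha$ irrational. Lambek and Moser \cite{LM} and Erd\H os and Lorentz \cite{EL} treated sublinear functions, and Delmer and Deshouillers \cite{DD} treated $t^c$ with $c>0$, $c\notin\N$.

Recall that a \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. We write $\phi\prec\psi$ if $\phi/\psi\to0$, and $\log_j$ for the $j$-th iterate of $x\mapsto\max(1,\log x)$. Bergelson and Richter \cite{BR} proved \eqref{eq:main} for $f_1,\ldots,f_k$ in a Hardy field under three hypotheses:
\begin{itemize}
\item[(A)] $f_i\succ\log t\,\log_4t$ for each $i$;
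\item[(B)] for each $i$ there is $j\in\N$ with $t^{j-1}\prec f_i\prec t^j$;
\item[(C)] $f_{i+1}/f_i\succ(\log_2t)^4$ for each $i<k$.
\end{itemize}
They asked whether (C) can be relaxed to $f_{i+1}\succ f_i$ (their Question~2). They also asked whether (B) can be relaxed to polynomial growth together with $f_i-p\succ\log t$ for all $p\in\Q[t]$ (their Question~4).

Later work has concentrated on polynomials, which (B) excludes. Banks and Shparlinski \cite{BS} treated $(\alpha_1t,\ldots,\alpha_kt^k)$ under Diophantine assumptions. Champagne \cite{Ch} removed these assumptions, and allowed any suitably equidistributed tuple whose first member is linear with irrational slope. Chatterjee \cite{Cha} treated $\alpha t^2$ for every irrational $\alpha$, with an error term.

Our aim is to find the exact conditions. Throughout, $f=(f_1,\ldots,f_k)$ has components in a Hardy field $\Hardy$, and $|f(t)|\ll t^K$ for some $K\in\N$. Here $|\cdot|$ is the maximum norm. Integer parts of vectors are taken coordinatewise, and $\|x\|$ is the distance from $x$ to $\Z$. Put
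\[
G(n):=\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)}).
\]
We say that $f$ \emph{obeys the zeta law} if for every $m\in\N$ the set $\{n:G(n)=m\}$ has density $m^{-k-1}/\zeta(k+1)$. The case $m=1$ is \eqref{eq:main}.

Subtract monomials $at^j$ with $j\geq1$ from $f_i$ for as long as the remainder is asymptotic to such a monomial. This gives a decomposition
\[
f=P+g,\qquad P\in\R[t]^k,\quad P(0)=0,
\]
in which each $g_i$ is either bounded or satisfies $t^{j-1}\prec g_i\prec t^j$ for some $j\in\N$. We call $P$ the \emph{polynomial part} of $f$. Under (B) it is zero.

Let $\PP$ be the set of $p\in\Q[t]^k$ with $p(0)=0$ and $\deg p\leq\deg P$. The \emph{denominator} of $p$ is the least common denominator of its coefficients. For $0<\epsilon<1$, let $\nu_\epsilon(p)$ be the least size of a set $S\subset\R^k/\Z^k$ such that $\{n:p(n)\bmod1\in S\}$ has density at least $\epsilon$. For example, $\nu_\epsilon(p)=\lceil\epsilon q\rceil$ if $p$ is linear with denominator $q$. For a polynomial $B(t)=\sum b_jt^j$ put $[B]_t:=\sum|b_j|t^j$. Finally define
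\[
\Lambda_\epsilon(t):=\inf_{p\in\PP}\nu_\epsilon(p)\big(1+t|g'(t)|+[P-p]_t\big),
\qquad
\hgt(x):=\min_{h\in\Z^k\setminus\{0\}}\big(|h|+|h\cdot x|\big).
\]
Our conditions are the following.
\begin{itemize}
\item[\cA] $\Lambda_\epsilon(t)\succ\log_3\hgt(g(t))$ for every $\epsilon\in(0,1)$.
\item[\cB] $h\cdot f-p\succ\log t$ for all $h\in\Z^k\setminus\{0\}$ and all $p\in\Q[t]$.
\end{itemize}
Condition \cB{} is Boshernitzan's criterion for equidistribution modulo $1$. In \cA, one should think of $\Lambda_\epsilon(t)$ as the number of translates of a single rational polynomial needed to match $\fl{f(n)}$ for a proportion $\epsilon$ of the $n\in(t,2t]$. If $P$ is rational, then $\Lambda_\epsilon(t)\asymp1+t|g'(t)|$. If $k=1$, then $\hgt(x)=1+|x|$.

\begin{Theorem}\label{thm:A}
Let $f$ be a single function of polynomial growth in a Hardy field. The set $\{n\in\N:\gcd(n,\fl{f(n)})=1\}$ has density $6/\pi^2$ if and only if \cA{} holds.
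\end{Theorem}

\begin{Corollary}\label{cor:ex}
For $\alpha\in\R$, the set $\{n\in\N:\gcd(n,\fl{\alpha n+\log n})=1\}$ has density $6/\pi^2$ if and only if $\alpha$ is irrational and $\log_4(1/\|q\alpha\|)=o(q)$ as $q\to\infty$.
\end{Corollary}

This condition fails for a residual set of $\alpha$, so Question~4 of \cite{BR} has a negative answer. The counterexample $t+\log t\log_4t$ is already implicit in \cite{EL}, but it lies close to a rational polynomial. For irrational $\alpha$, the function $\alpha t+\log t$ is at distance $\gg t$ from all of them.

For tuples we prove the following.

\begin{Theorem}\label{thm:B}
Let $f=(f_1,\ldots,f_k)$ be a tuple of functions of polynomial growth in a Hardy field.
\begin{itemize}
\item[(i)] If \cA{} and \cB{} hold, then $f$ obeys the zeta law.
\item[(ii)] If $f$ obeys the zeta law, then \cB{} holds.
\item[(iii)] Suppose that \cB{} holds and \cA{} fails. If $k\leq2$, or if $P$ is rational, then $\{n:G(n)=1\}$ has lower density less than $1/\zeta(k+1)$.
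\item[(iv)] Suppose that \cB{} holds and \cA{} fails, with $k$ and $P$ arbitrary. Then the conclusion of \textup{(iii)} holds for $P+\lambda g$ in place of $f$, for a residual set of $\lambda\in\R$.
\end{itemize}
\end{Theorem}

Thus the zeta law is \emph{equivalent} to \cA{} and \cB{} when $k\leq2$ or $P$ is rational. This includes all tuples satisfying (B). In the remaining case we obtain necessity only in the sense of (iv). Note that \cA{} is unchanged when $g$ is multiplied by a nonzero constant. Proposition~\ref{prop:example} shows that (iii) is false for some triples with irrational $P$.

Condition \cA{} is automatic outside a narrow range.

\begin{Corollary}\label{cor:suff}
Assume \cB. Then $f$ obeys the zeta law in each of the following cases:
\begin{itemize}
\item[(a)] $|g|\succ\log t\,\log_4t$;
\item[(b)] $g$ is bounded;
\item[(c)] some coefficient $\alpha$ of $P$ satisfies $\|q\alpha\|\geq1/\exp\exp\exp q$ for all large $q$.
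\end{itemize}
\end{Corollary}

If (B) holds and $\log t\prec f_1\prec\cdots\prec f_k$, then \cB{} holds. So (a) contains the theorem of \cite{BR}, answers Question~2 there affirmatively, and needs (A) only for $f_k$. It also covers tuples such as $(t^{3/2},\sqrt2\,t^{3/2},\pi t^2+\log t)$. Case (b) contains the density statements for polynomials in \cite{Ch,Cha} and extends them to all degrees, although we obtain no error terms. For $k=3$ the zeta law can hold with $|f|/\log t$ tending to infinity as slowly as any Hardy field function (Proposition~\ref{prop:slow}).

Several ideas are borrowed. The role of the triple logarithm, and the use of the Chinese remainder theorem to create bad scales, go back to \cite{EL}. Subtracting a rational approximation in order to locate common divisors is Estermann's device \cite{Es}, used also in \cite{Ch}. For very large primes we use a resultant, as in the sieve of Ekedahl and Poonen \cite{Ek,Po}.

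Sections~\ref{sec:hardy} and~\ref{sec:weyl} collect tools concerning Hardy fields and polynomials. Section~\ref{sec:local} deals with fixed moduli and proves Theorem~\ref{thm:B}(ii). Section~\ref{sec:tail} proves (i), and Section~\ref{sec:bad} proves (iii) and (iv). Section~\ref{sec:rest} contains the remaining proofs and two examples, and Section~\ref{sec:open} lists open questions. The letter $\ell$ always denotes a prime, $e(x):=e^{2\pi ix}$, and implied constants may depend on $f$.

\section{Differential inequalities and sublevel sets}\label{sec:hardy}

We may enlarge $\Hardy$ so that it contains $\R(t)$ and is closed under $\phi\mapsto\log|\phi|$; see \cite{Bo81}. Every quotient of nonzero elements has a limit in $[-\infty,\infty]$. We use this comparability, and L'Hospital's rule, freely. If $v\in\Hardy$ tends to $+\infty$, then the germs $\phi\circ v^{-1}$ form a Hardy field, so $v$ can serve as a new variable.

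Nonzero functions have \emph{distinct growth rates} if, of any two, one is $\prec$ the other. If each of them tends to $0$ or $\pm\infty$, then their derivatives have distinct growth rates too.

\begin{Lemma}\label{lem:hardy}
Let $\phi\in\Hardy$.
\begin{itemize}
\item[(a)] If $\phi\ll t^a$, then $\phi^{(j)}\ll t^{a-j}$. If $t^{m-1}\prec\phi\prec t^m$ with $m\in\N$, then $\phi^{(j)}\succ\phi/(t^j\log^2t)$ for all $j\in\N$.
\item[(b)] If $\phi\neq0$ tends to $0$ or $\pm\infty$, then $\phi'/\phi\succ1/(t\log^2t)$.
\item[(c)] If $\phi\prec t^\delta$ for all $\delta>0$, then $t\phi'(t)=N\phi'(N)+o(1+N|\phi'(N)|)$ uniformly for $t\in[N,2N]$.
\item[(d)] $\phi\succ\log t\,\log_4t$ if and only if $t\phi'\succ\log_3|\phi|$.
\end{itemize}
\end{Lemma}

\begin{proof}
The upper bound in (a) is L'Hospital's rule, and the lower bound is \cite[Corollary 2.3]{Fr}. Part (b) holds because $\phi'/\phi$ is not integrable.

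If $\phi$ is bounded, then $t\phi'\to0$, which settles (c) and (d). Let $\phi$ be unbounded. In (c), part (a) gives $\log|t\phi'|=o(\log t)$, so the derivative of this function is $o(1/t)$. In (d), the derivative of $|\phi|/\log_3|\phi|$ is asymptotic to $|\phi'|/\log_3|\phi|$. Hence both conditions are equivalent to $|\phi|/\log_3|\phi|\succ\log t$.
\end{proof}

Part (d) also applies to the vector $g$, by passing to its largest component.

\begin{Lemma}\label{lem:zeros}
For every finite-dimensional real subspace of $\Hardy$ there is $W_0$ such that each nonzero member has $O(1)$ zeros in $[W_0,\infty)$, uniformly.
\end{Lemma}

\begin{proof}
Divide by a fixed nonzero member and differentiate. This lowers the dimension, so Rolle's theorem and induction apply.
\end{proof}

\begin{Proposition}\label{prop:sublevel}
Let $\phi_1,\ldots,\phi_m\in\Hardy$ have distinct growth rates, and let $W$ be large. Uniformly for real $c_1,\ldots,c_m$ with $c_j\neq0$, and for $0<\delta<1$, the set
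\[
\Big\{t\in[W,2W]:\Big|\sum_ic_i\phi_i(t)\Big|\leq\delta|c_j\phi_j(t)|\Big\}
\]
has measure $\ll\delta^{1/m}W\log^2W$.
\end{Proposition}

\begin{proof}
The set is empty if $m=1$. In general it is a union of $O(1)$ intervals, by Lemma~\ref{lem:zeros}. So it suffices to show that, for every interval $I\subset[W,2W]$ of length $\kappa W>0$,
\[
M:=\sup_I\Big|\sum_ic_i\phi_i/\phi_j\Big|\gg(\kappa/\log^2W)^{m-1}|c_j|.
\]
We use induction on $m$, the case $m=1$ being trivial. Choose $i_0\neq j$, and put $\rho:=\phi_j/\phi_{i_0}$ and $\psi:=\sum_ic_i\phi_i/\phi_{i_0}$. Then $|\psi|\leq M|\rho|$ on $I$, and $M>0$ by Lemma~\ref{lem:zeros}.

Let $M':=CM\log^2W/\kappa$, with $C$ a large constant. Apply Lemma~\ref{lem:zeros} to $\psi'\pm M'\rho'$. We obtain $[a,b]\subset I$ of length $\gg\kappa W$ on which either $|\psi'/\rho'|>M'$ throughout or $|\psi'/\rho'|\leq M'$ throughout. In the first case Cauchy's mean value theorem gives
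\[
M'|\rho(b)-\rho(a)|\leq|\psi(b)-\psi(a)|\leq M(|\rho(a)|+|\rho(b)|).
\]
This is impossible for large $C$, since $|\log(\rho(b)/\rho(a))|\gg\kappa/\log^2W$ by Lemma~\ref{lem:hardy}(b). In the second case we apply the induction hypothesis on $[a,b]$ to the functions $(\phi_i/\phi_{i_0})'$ with $i\neq i_0$. It gives $M'\gg(\kappa/\log^2W)^{m-2}|c_j|$, as required.
\end{proof}

\section{Weyl's method for polynomials modulo one}\label{sec:weyl}

We need two known consequences of Weyl's method. The first is \cite[Proposition 4.3]{GT1}, applied to a Lipschitz majorant of an arc and rewritten in the monomial basis.

\begin{Theorem}\label{thm:weyl}
For each $s\in\N$ there is $C_s\geq1$ with the following property. Let $0<\delta\leq1/2$. Suppose that $\sum_{j=0}^s\beta_jm^j\bmod1$ lies in an arc of length at most $\delta/2$ for at least $\delta M$ of the integers $1\leq m\leq M$. Then there is a positive integer $q\leq\delta^{-C_s}$ with $\|q\beta_j\|\leq\delta^{-C_s}M^{-j}$ for $1\leq j\leq s$.
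\end{Theorem}

Suppose that $p\in\PP$ has denominator $q$ and takes some value modulo $1$ with density $2\delta$. Apply the theorem to each component and let $M\to\infty$. This gives $q\leq\delta^{-kC_K}$. Hence, with $c_1:=1/(kC_K)$,
\begin{equation}\label{eq:nu}
\epsilon q^{c_1}/2\leq\nu_\epsilon(p)\leq q.
\end{equation}

The second is due to Gowers \cite[Corollary 5.6]{Go}. We use the form given in \cite[Lemma 2.2]{GT2}.

\begin{Theorem}\label{thm:gowers}
For each $s\in\N$ there is $\kappa>0$ with the following property. Given a real polynomial $\phi$ of degree at most $s$, any arithmetic progression of length $L$ can be partitioned into progressions of length $\gg_sL^\kappa$, on each of which $\phi\bmod1$ has diameter at most $1/10$.
\end{Theorem}

Applying this successively to $\phi,2\phi,\ldots,2^m\phi$ replaces $1/10$ by $2^{-m}/10$, with a smaller $\kappa$. In the same way one can treat $k$ polynomials at once.

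\section{Deriving local densities}\label{sec:local}

Boshernitzan \cite[Theorem 1.3]{Bo94} proved that, for $\phi\in\Hardy$ of polynomial growth, $\phi(n)$ is equidistributed modulo $1$ if and only if $\phi-p\succ\log t$ for all $p\in\Q[t]$.

\begin{Lemma}\label{lem:local}
Assume \cB.
\begin{itemize}
\item[(a)] For every $m\in\N$, the sequence $(n,f(n))$ is equidistributed in $(\Z/m\Z)\times(\R/m\Z)^k$. In particular, $(n,\fl{f(n)})$ is equidistributed modulo $m$.
\item[(b)] Uniformly in $h\in\Z^k\setminus\{0\}$ and $p\in\PP$, only $o(N)$ integers $n\in(N,2N]$ satisfy $h\cdot\fl{f(n)}=h\cdot p(n)$.
\item[(c)] $\Lambda_\epsilon(t)\to\infty$ for each $\epsilon$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from Weyl's criterion and Boshernitzan's theorem, applied to $(at+h\cdot f)/m$ with $a\in\Z$ and $h\neq0$.

In (b), rescale $h\cdot y-h\cdot p(x)$ to a primitive integer polynomial in $(x,y)$. Modulo any fixed prime $\ell$ it is nonzero and has degree at most $K$, so it has at most $K\ell^k$ zeros. By (a), the count is at most $(K/\ell+o(1))N$, uniformly. Now let $\ell\to\infty$.

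Suppose that $\Lambda_\epsilon$ is bounded along a sequence tending to infinity. By \eqref{eq:nu}, $P$ is then a limit of polynomials with bounded denominator, so it is rational. Moreover $tg'$ is bounded, so $|g|\ll\log t$. This contradicts \cB{} and proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
The densities in the zeta law add up to $1$. Therefore $\{n:\ell\mid G(n)\}$ has density $\ell^{-k-1}$ for every $\ell$.

Let $\Gamma$ be the group of $h\in\Z^k$ for which $h\cdot f=p_h+\gamma_h$ with $p_h\in t\Q[t]$ and $\gamma_h\ll\log t$. The quotient $\Z^k/\Gamma$ is torsion-free. If \cB{} fails, then $\Gamma$ has rank $s\geq1$.

Suppose first that some $\gamma_h$ is unbounded. After scaling $h$ we have $p_h\in t\Z[t]$. For $n\in(N,2N]$, the number $G(n)$ divides
\[
h\cdot\fl{f(n)}-p_h(n)=\gamma_h(N)+O(1).
\]
Fix a large $\ell$. There are arbitrarily large real $N$ with $\gamma_h(N)\in\ell/2+\ell\Z$. For these, no $n\in(N,2N]$ has $\ell\mid G(n)$, which is a contradiction.

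Suppose next that every $\gamma_h$ converges. Choose $U\in GL_k(\Z)$ whose last $s$ rows form a basis of $\Gamma$. Then $Uf=(\phi,p+b+o(1))$. Here the $(k-s)$-tuple $\phi$ satisfies \cB, the vector $b$ is constant, and $p\in(t\Q[t])^s$ has some denominator $q$. Put $y:=U^{-1}(\phi,p+b)$. Each $f_i-y_i$ tends to $0$ and eventually has constant sign. Each $y_i(n)\bmod1$ is either periodic or equidistributed. So, outside a set of density zero, $\fl{f_i(n)}$ equals $\fl{y_i(n)}$ or $\lceil y_i(n)\rceil-1$, according to that sign. Consequently, outside this set,
\[
U\fl{f(n)}=\big(\fl{\phi(n)}+w_1,\ p(n)+w_2\big).
\]
Here $(w_1,w_2)$ takes finitely many values in $\Z^{k-s}\times q^{-1}\Z^s$. It depends only on $n\bmod q$ and on the cell of a fixed polyhedral partition that contains $\phi(n)\bmod1$.

For large $\ell$, the relation $\ell\mid G(n)$ is therefore equivalent to the three conditions $\ell\mid n$, $\ell\mid\fl{\phi(n)}+w_1$ and $w_2=0$. By Lemma~\ref{lem:local}(a) for $\phi$, this event has density $\kappa\ell^{-1-(k-s)}$, with $\kappa$ independent of $\ell$. This cannot equal $\ell^{-k-1}$ for two different primes.
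\end{proof}

\section{Estimates for large common prime factors}\label{sec:tail}

Let $N\cdot E(N;D,Y)$ be the number of $n\in(N,2N]$ for which $G(n)$ has a prime factor in $(D,Y]$. The first step removes the primes exceeding a small power of $N$. It needs no hypothesis beyond polynomial growth.

\begin{Proposition}\label{prop:large}
For fixed $D$ and $0<\eta\leq1/2$, we have $E(N;D,\infty)=E(N;D,N^\eta)+o(1)$.
\end{Proposition}

\begin{proof}
Fix $0<\sigma<\eta$ and put $s:=2K$. Cut $(N,2N]$ into intervals of length between $N^\sigma/2$ and $N^\sigma$. On each of them, $f$ is within $O(N^{-1/2})$ of a Taylor polynomial $F$ of degree $s$. Theorem~\ref{thm:gowers} partitions the integers of the interval into progressions $\{a+bj:0\leq j<J\}$ with $b\leq N^\sigma$ and $J\to\infty$ uniformly. On each progression, $F$ stays within $2^{-s-3}$ of a constant $\theta\in[0,1)^k$ modulo $1$.

Let $A(j)$ be the integer vector nearest to $F(a+bj)-\theta$. Its differences of order $s+1$ are integer vectors of norm less than $1$, so they vanish. Hence $A$ agrees with a polynomial of degree at most $s$, and $s!A$ has integer coefficients of size $O(N^K)$. For $n=a+bj$ we have $\fl{f(n)}=A(j)+z$ with $z\in\{-1,0,1\}^k$. Therefore
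\[
s!\,b^s\fl{f(n)}\equiv R_z\pmod n,\qquad R_z:=s!\,b^s\big(A(-a/b)+z\big)\in\Z^k,
\]
and $|R_z|\leq N^{O(1)}$.

Consider those $n$ for which $G(n)$ has a prime factor $\ell>N^\eta$ but none in $(D,N^\eta]$. If $R_z\neq0$, then $\ell$ is one of $O(1/\eta)$ primes above $N^\eta$ that divide $R_z$. Since $\ell>b$, each such prime divides at most $J/\ell+1=o(J)$ terms of the progression. These $n$ number $o(N)$ in total.

If $R_z=0$, then every prime factor of $n$ in $(N^\sigma,N^\eta]$ divides $G(n)$. So $n$ has no such prime factor. By the upper bound sieve, this holds for $O(\sigma N/\eta)$ integers $n\leq2N$. Finally let $\sigma\to0$.
\end{proof}

Next we show that a prime which divides $G(n)$ too often forces $f$ to be close to a rational polynomial.

\begin{Proposition}\label{prop:inverse}
There are $c,\eta\in(0,1/2]$ and $D_0$ such that the following holds for large $N$. Call $\ell\in(D_0,N^\eta]$ \emph{exceptional} if $\ell\mid G(n)$ for more than $N\ell^{-1-c}$ integers $n\in(N,2N]$. If an exceptional prime exists, then $|g|\prec t^\delta$ for all $\delta>0$. Moreover, there is $p\in\PP$ with denominator $q\leq N^{1/10}$ and $[P-p]_N\leq N^{1/10}$, such that all but at most one of the exceptional primes satisfy $\ell\geq q^3$.
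\end{Proposition}

\begin{proof}
In the \emph{fast case}, $|g|\gg t^\delta$ for some $\delta\in(0,1]$, and we fix such a $\delta$. Otherwise we are in the \emph{slow case}, and we put $\delta:=1$. Let $\eta:=\delta/(100K)$, $s:=\lceil K/\eta\rceil$ and $c:=1/(6kC_s)$.

Let $\ell$ be exceptional. Split its multiples in $(N,2N]$ into blocks $\{n_0+\ell m:1\leq m\leq M\}$ with $\ell\mid n_0$ and $M\asymp N^{1-\eta}/\ell$. Some block contains at least $\ell^{-c}M/2$ integers $n$ with $\ell\mid G(n)$.

On this block, $f$ is within $1$ of a polynomial $F$ of degree at most $s$. In the fast case we take the Taylor polynomial at $n_0$. In the slow case we take $F:=P+g(n_0)$. If $\ell\mid G(n)$, then $F_i(n)/\ell\bmod1$ lies in a fixed arc of length $3/\ell$. So, for large $D_0$, Theorem~\ref{thm:weyl} gives integers $1\leq q_i\leq\ell^{1/(3k)}$ with
\begin{equation}\label{eq:coef}
\big\|q_i\ell^{j-1}F_i^{(j)}(n_0)/j!\big\|\leq\ell M^{-j}\ll N^{-j+(2j+1)\eta}\qquad(1\leq j\leq s).
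\end{equation}

In the fast case, choose $i$ with $|g_i|\gg t^\delta$ and take $j=K+1$. Then $F_i^{(j)}(n_0)=g_i^{(j)}(n_0)$, and Lemma~\ref{lem:hardy}(a) gives
\[
N^{\delta-j}/\log^2N\ll|F_i^{(j)}(n_0)|\ll N^{-1}.
\]
The upper bound shows that the quantity inside $\|\cdot\|$ in \eqref{eq:coef} tends to $0$. The lower bound then contradicts \eqref{eq:coef}. So we are in the slow case.

Put $q':=q_1\cdots q_k\leq\ell^{1/3}$. By \eqref{eq:coef}, for $j\geq1$ the coefficient of $m^j$ in $q'P_i(n_0+\ell m)/\ell$ is within $O(N^{-j+4K\eta})$ of an integer. Shifting $m$ by the integer $n_0/\ell\leq2N$ preserves this property, so it also holds for $q'P_i(\ell m)/\ell$. Hence there is $p\in\PP$ whose denominator $q$ divides $q'\ell^{K-1}$ and which satisfies $[P-p]_N\ll N^{4K\eta}$. In particular, $q$ and $[P-p]_N$ are at most $N^{1/10}$.

At most one $p$ satisfies these two bounds, because two different ones would have $[p-\tilde p]_N\geq N^{4/5}$. So $p$ does not depend on $\ell$. If $\ell\nmid q$, then $q\leq q'\leq\ell^{1/3}$. If $\ell\mid q$, then $\ell$ is the largest prime factor of $q$, which happens for at most one $\ell$.
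\end{proof}

\begin{Proposition}\label{prop:tail}
Assume \cB, and fix $\epsilon\in(0,1)$ and $D\geq D_0$. If there is no exceptional prime at scale $N$, then $E(N;D,\infty)\leq O(D^{-c})+o(1)$. Otherwise, let $p$ and $q$ be as in Proposition~\ref{prop:inverse}, and put
\[
V:=1+N|g'(N)|+[P-p]_N,\qquad\Lambda:=\nu_\epsilon(p)V.
\]
Then, uniformly in $h\in\Z^k\setminus\{0\}$,
\begin{equation}\label{eq:tail}
E(N;D,\infty)\leq2\epsilon+O_\epsilon\Big(D^{-c}+\frac1\Lambda\sum_{\ell\mid\Pi_h}\frac1\ell\Big)+o(1).
\end{equation}
Here $\Pi_h$ is the product of the nonzero numbers $|h\cdot r|$ over all $r\in\Z^k$ with $|r-qg(N)|\leq CqV$, and $C\geq1$ depends only on $f$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:large} we need only consider primes in $(D,N^\eta]$. The non-exceptional ones contribute $O(D^{-c})$, and any single prime contributes $O(1/D)$. It remains to treat the exceptional primes $\ell\geq q^3$. For these we have $qV\ell\leq N$.

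Put $u:=f-p$ and
\[
r(n):=q\big(\fl{f(n)}-p(n)\big)=qu(n)+O(q).
\]
Since $qp\in(t\Z[t])^k$, the number $G(n)$ divides the integer vector $r(n)$. By Lemma~\ref{lem:hardy}(c), $|r(n)-qg(N)|\leq CqV$ on $(N,2N]$ for a suitable $C$.

We claim that there are an index $i$ and a union $J\subset[N,2N]$ of $O(1)$ intervals, of measure at least $(1-\epsilon)N$, with the following property:
\begin{equation}\label{eq:level}
\text{each level set of $r_i$ in $J$ is covered by $O(1)$ intervals of length $O_\epsilon(N/V)$.}
\end{equation}
This is trivial if $V<2$. Otherwise, for some $i$ the polynomial
\[
\pi(x):=Ng_i'(N)+Nx\,(P_i-p_i)'(Nx)
\]
has a coefficient of size $\gg V$. Its degree is at most $K$. Hence $|\pi|\gg_\epsilon V$ on a union of $O(1)$ subintervals of $[1,2]$ of total length at least $1-\epsilon$. Let $J$ be the dilate of this union by $N$. Lemma~\ref{lem:hardy}(c) gives $tu_i'(t)=\pi(t/N)+o(V)$, so $|u_i'|\gg_\epsilon V/N$ on $J$. This proves \eqref{eq:level}.

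Write $\nu:=\nu_\epsilon(p)$. Fewer than $\nu$ values of $p(n)\bmod1$ have density exceeding $1/\nu$. By the definition of $\nu$, their total density is less than $\epsilon$. We discard the $n$ that give these values, the $n$ outside $J$, and the $n$ with $h\cdot r(n)=0$. By Lemma~\ref{lem:local}(b), at most $(2\epsilon+o(1))N$ integers are discarded. For each $\ell$ we now count the remaining $n$ with $\ell\mid G(n)$.

Suppose that $\ell\leq3CqV$. Then $r_i$ takes $O(qV/\ell)$ values divisible by $\ell$. By \eqref{eq:level}, each is taken at $O_\epsilon(N/(V\ell))$ multiples of $\ell$ in $J$. The count is thus $\ll_\epsilon qN/\ell^2\leq N\ell^{-5/3}$. Summed over $\ell>D$, this is $O_\epsilon(ND^{-c})$.

Suppose that $\ell>3CqV$. Then at most one vector $r$ in our range is divisible by $\ell$, and the count is zero unless $\ell\mid\Pi_h$. This vector determines $p(n)\bmod1$. So $n$ lies in at most $q/\nu$ classes modulo $q$, and hence in at most $q/\nu$ classes modulo $q\ell$. By \eqref{eq:level}, the count is
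\[
\ll_\epsilon\frac q\nu\cdot\frac N{Vq\ell}=\frac N{\Lambda\ell}.
\]
Summing over $\ell$ proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
In \eqref{eq:tail}, choose $h$ to attain $H:=\hgt(g(N))$. Then $\Pi_h$ has $O((qV)^k)$ factors, each of size $O(qVH)$. We use the classical bound $\sum_{\ell\mid m}1/\ell\ll\log_3m$, together with $qV\ll_\epsilon\Lambda^{1/c_1}$ from \eqref{eq:nu}. They give
\begin{equation}\label{eq:height}
\frac1\Lambda\sum_{\ell\mid\Pi_h}\frac1\ell\ll_\epsilon\frac{\log_3H+\log_2\Lambda}{\Lambda}.
\end{equation}
Since $\Lambda\geq\Lambda_\epsilon(N)$, the right side tends to $0$ by \cA. Letting $D\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{eq:tight}
\lim_{D\to\infty}\limsup_{N\to\infty}E(N;D,\infty)=0.
\end{equation}

By Lemma~\ref{lem:local}(a), the set of $n$ such that $m\mid G(n)$ and $m\ell\nmid G(n)$ for all $\ell\leq D$ has density
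\[
m^{-k-1}\prod_{\ell\leq D}(1-\ell^{-k-1}).
\]
This set contains $\{n:G(n)=m\}$. For each of its other elements, $G(n)$ has a prime factor above $D$. So \eqref{eq:tight} and a dyadic decomposition give the zeta law.
\end{proof}

\section{Producing scales with too few coprime tuples}\label{sec:bad}

In this section we assume that \cB{} holds and \cA{} fails. We first extract a convenient sequence of scales.

\begin{Lemma}\label{lem:scales}
We have $|g|\ll\log t\log_4t$ and $(tg')'\ll1/(t\log t)$. Moreover, there are $\epsilon\in(0,1)$, a sequence $T\to\infty$, and polynomials $p=p_T\in\PP$ such that
\begin{equation}\label{eq:scales}
Z:=\hgt(g(T))\to\infty,\qquad[P-p]_T\to0,\qquad\nu_\epsilon(p)\big(1+T|g'(T)|\big)\ll\log_3Z.
\end{equation}
If $P$ is rational, then $p=P$ for large $T$.
\end{Lemma}

\begin{proof}
For some $\epsilon$ there are a sequence $T'\to\infty$ and polynomials $p\in\PP$ with
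\[
\nu_\epsilon(p)\big(1+T'|g'(T')|+[P-p]_{T'}\big)\ll L:=\log_3\hgt(g(T')).
\]
By Lemma~\ref{lem:local}(c), $L\to\infty$. Since $\hgt(x)\leq1+|x|$, Lemma~\ref{lem:hardy}(d) gives $|g|\ll\log t\log_4t$. L'Hospital's rule then gives $tg'\ll\log_4t$ and $(tg')'\ll1/(t\log t)$. Also $L\ll\log_4T'$.

Put $T:=T'/L^2$. Then $[P-p]_T\ll1/L$. The function $tg'$ varies by $o(1)$ on $[T,T']$, so $|g(T)-g(T')|\ll L\log L$. The inequality $\hgt(x)\leq(1+k|y|)\hgt(x+y)$ now shows that $\log_3Z\sim L$. This proves \eqref{eq:scales}.

By \eqref{eq:nu}, the denominator of $p$ is $O((\log_4T)^{1/c_1})$. If $P$ is rational, then $[P-p]_T\to0$ forces $p=P$.
\end{proof}

Let $Q$ be the product of the primes up to $(\log Z)^{1/3}$. Then $Q\to\infty$ and $Q=Z^{o(1)}$. The next lemma finds a residue class modulo $Q$ that is bad for a model of $f$.

\begin{Lemma}\label{lem:plant}
Given $\epsilon$ and $C$, there is $c_0>0$ such that the following holds for large $Z$. Let $p\in\PP$ and $w\in\R^k$ satisfy $\nu_\epsilon(p)(1+|w|)\leq C\log_3Z$. Then there is $y=y(p,w)\in\Z^k$ such that, for all $N\geq Z$,
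\[
\Big|\Big\{n\in(N,2N]:\gcd\big(Q,\,n,\,y+\fl{p(n)+w\log(n/N)}\big)=1\Big\}\Big|\leq\Big(\frac1{\zeta(k+1)}-c_0\Big)N.
\]
\end{Lemma}

\begin{proof}
Let $q$ be the denominator of $p$, and put $D:=\log_2Z$. By \eqref{eq:nu}, $q<D$. Let $n$ be uniform modulo $qQ$, and let $\tau$ be uniform in $[1,2]$ and independent of $n$. Put
\[
x:=\fl{p(n)+w\log\tau},\qquad r:=q(x-p(n)).
\]
For each class of $n$, the vector $x\bmod Q$ is constant on each of $O(1+|w|)$ intervals of $\tau$. So the count in the lemma equals $N\cdot\mathbb P(\gcd(Q,n,y+x)=1)$, up to an error $O(qQ(1+|w|))=o(N)$. It suffices to bound this probability.

Let $S$ be a set attaining $\nu_\epsilon(p)$. The event $\mathcal B:=\{p(n)\bmod1\in S\}$ has probability at least $\epsilon$. On $\mathcal B$, the vector $r$ takes $O(\nu_\epsilon(p)(1+|w|))=O(C\log_3Z)$ values. By Mertens' theorem,
\[
\sum_{\ell\mid Q,\ \ell>D}\frac1\ell\sim\log_3Z.
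\]
We can therefore assign to these values pairwise disjoint sets $\mathcal Q_r$ of primes $\ell\mid Q$ with $\ell>D$, in such a way that $\sum_{\ell\in\mathcal Q_r}1/\ell\geq\beta$. Here $\beta>0$ depends only on $C$ and $k$.

For $\ell\in\mathcal Q_r$, prescribe $y\bmod\ell$ by $qy+r\equiv0\pmod\ell$. Since $q(y+x)=qy+r+qp(n)$, every prime in $\mathcal Q_r$ that divides $n$ then divides $y+x$ as well. For $\ell\leq D$, choose $y\bmod\ell$ uniformly and independently at random. Choose the remaining residues arbitrarily.

Given $n$ and $\tau$, the probability that no $\ell\leq D$ divides both $n$ and $y+x$ is
\[
\omega:=\prod_{\ell\leq D,\ \ell\mid n}(1-\ell^{-k}).
\]
The residues of $n$ modulo the primes $\ell>D$ dividing $Q$ are independent of $(\omega,r,1_{\mathcal B})$. Hence the mean over $y$ of our probability is at most
\[
\E\omega-(1-e^{-\beta})\,\E[\omega1_{\mathcal B}].
\]
Now $\E\omega=\prod_{\ell\leq D}(1-\ell^{-k-1})\to1/\zeta(k+1)$. Also $\E[1/\omega]\leq\prod_\ell(1+1/(\ell^2-\ell))<2$. So the Cauchy--Schwarz inequality gives $\E[\omega1_{\mathcal B}]\geq\epsilon^2/2$. Some $y$ therefore works, with $c_0:=(1-e^{-\beta})\epsilon^2/4$.
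\end{proof}

\begin{Lemma}\label{lem:transfer}
Let $\lambda\neq0$. Suppose that, for infinitely many $T$ in our sequence, there are $N\geq Z$ and $w\in\R^k$ with $|w|\ll T|g'(T)|$ such that
\begin{equation}\label{eq:hit}
[P-p]_N=o(1),\qquad\lambda Ng'(N)=w+o(1),\qquad\lambda g(N)\in y(p,w)+Q\Z^k+o(1).
\end{equation}
Then the conclusion of Theorem~\ref{thm:B}\textup{(iii)} holds for $f_\lambda:=P+\lambda g$.
\end{Lemma}

\begin{proof}
Since $|g|\prec t$, the tuple $f_\lambda$ inherits \cB{} from $f$. The function $tg'$ varies by $o(1)$ on $[N,2N]$. So \eqref{eq:hit} gives, uniformly for $n\in(N,2N]$,
\[
f_\lambda(n)\in y+p(n)+w\log(n/N)+Q\Z^k+o(1).
\]
As $f_\lambda(n)$ is equidistributed modulo $1$, the term $o(1)$ changes the integer part for only $o(N)$ of these $n$. By Lemma~\ref{lem:plant}, at most $(1/\zeta(k+1)-c_0+o(1))N$ integers in $(N,2N]$ give a coprime tuple. By Lemma~\ref{lem:local}(a), at most $(1/\zeta(k+1)+o(1))N$ integers in $[1,N]$ do so. Hence the lower density is at most $1/\zeta(k+1)-c_0/2$.
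\end{proof}

To arrange the last condition in \eqref{eq:hit} we use the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}. It implies that, for a probability measure $\mu$ on $\R^k/\Z^k$, a box $B$ and $H_0\geq1$,
\[
|\mu(B)-\operatorname{vol}(B)|\ll_k\frac1{H_0}+\sum_{0<|h|\leq H_0}|\hat\mu(h)|.
\]
Take $H_0:=Q^{3k}=Z^{o(1)}$, and let $\xi:I\to\R^k$ be a continuous curve. Suppose that, for some fixed $c_2>0$,
\begin{equation}\label{eq:fourier}
\frac1{|I|}\int_Ie\big(h\cdot\xi(v)/Q\big)\,dv\ll Z^{-c_2}\qquad(0<|h|\leq H_0).
\end{equation}
Then, for large $Z$, the curve comes within distance less than $1/Q$ of every coset $y+Q\Z^k$. Note also that the definition of $Z$ gives
\begin{equation}\label{eq:big}
|h\cdot g(T)|\geq Z/2\qquad(0<|h|\leq H_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iv)]
Fix $R\in\N$. Let $\mathcal U_T$ be the set of $\lambda\in(-R,R)$ for which there is $w$ with $|w|\leq RT|g'(T)|$ such that
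\[
|\lambda Tg'(T)-w|<(\log_3Z)^{-1/2},\qquad\operatorname{dist}\big(\lambda g(T),\,y(p,w)+Q\Z^k\big)<1/Q.
\]
This set is open. Given $\lambda_0\in(-R,R)$, take $w:=\lambda_0Tg'(T)$ and $I:=[\lambda_0,\lambda_0+(\log_3Z)^{-2}]$. By \eqref{eq:big}, the curve $\xi(\lambda):=\lambda g(T)$ satisfies \eqref{eq:fourier}. So $\mathcal U_T$ meets $I$ for large $T$. Thus $\bigcup_{T\geq T_0}\mathcal U_T$ is open and dense in $(-R,R)$ for every $T_0$. A residual set of $\lambda$ therefore lies in infinitely many $\mathcal U_T$. To each such $\lambda\neq0$, apply Lemma~\ref{lem:transfer} with $N=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
We verify \eqref{eq:hit} with $\lambda=1$ and $w:=Tg'(T)$. The real span of the $g_i$, taken modulo bounded functions, has a basis with distinct growth rates. So we can write
\[
g=\xi+o(1),\qquad\xi:=\theta_0+\sum_{j=1}^m\theta_j\phi_j,
\]
where $\phi_1\succ\cdots\succ\phi_m\succ1$ are positive elements of $\Hardy$, and $\theta_1,\ldots,\theta_m\in\R^k$ are linearly independent.

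We have $\phi_1(T)\gg Z$. Let $s$ be the largest index with $\phi_s(T)\geq Z^{1/2}$. After passing to a subsequence, $s$ is constant. We use $v:=\phi_s(t)$ as the variable, and a dot denotes $d/dv$. Put $X:=\phi_s(T)$ and
\[
W:=X^2\ \text{ if $P$ is rational},\qquad W:=X/2\ \text{ otherwise}.
\]

Consider any $N$ with $\phi_s(N)\in[W,2W]$. Then $N\geq Z$, because $\phi_s\ll\log^2t$. Also $[P-p]_N=o(1)$, because either $p=P$ or $N\leq T$. By \eqref{eq:scales}, the bound $t|g'(t)|\ll\log_3v$ holds along our sequence. By comparability it holds for all large $t$. So the $v$-derivative of $tg'(t)$ is $O(1/(v\log v\log_2v))$, and $tg'(t)$ varies by $o(1)$ for $v\in[X/2,2X^2]$. Thus $Ng'(N)=w+o(1)$. It remains only to prove \eqref{eq:fourier} for $\xi$ on $I=[W,2W]$.

Let $0<|h|\leq H_0$ and $a_j:=h\cdot\theta_j$. The terms with $j>s$ contribute at most $Z^{1/2+o(1)}$ to $h\cdot g(T)$. So \eqref{eq:big} gives an index $j\leq s$ with
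\begin{equation}\label{eq:index}
|a_j|\phi_j(T)\gg Z.
\end{equation}
For $j\leq s$, the function $\phi_j/v$ is eventually nondecreasing, so $\dot\phi_j\geq\phi_j/v\gg1$. For $j>s$ it is eventually decreasing, so $0<\dot\phi_j\leq\phi_j/v$. We claim that, for some fixed $c_3>0$,
\begin{equation}\label{eq:deriv}
|h\cdot\dot\xi|\geq Z^{c_3}/W\quad\text{on $I$, outside a set of measure }O(WZ^{-c_3}).
\end{equation}

\emph{The case of rational $P$.} With $j$ as in \eqref{eq:index}, we have on $I$
\[
|a_j\dot\phi_j|\geq|a_j|\phi_j(T)/X\gg W^{-1/2}.
\]
Apply Proposition~\ref{prop:sublevel} to $\dot\phi_1,\ldots,\dot\phi_m$ with $\delta=W^{-1/4}$. It gives $|h\cdot\dot\xi|\gg W^{-3/4}$ outside a set of measure $O(W^{1-1/(4m)}\log^2W)$. Since $W\gg Z^{1/2}$, this proves \eqref{eq:deriv}.

\emph{The case of irrational $P$ with $s=k$.} Now $\theta_1,\ldots,\theta_k$ is a basis of $\R^k$, so $|a_j|\gg1$ for some $j$. Hence $|a_j\dot\phi_j|\gg1$, and we conclude as in the previous case.

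\emph{The case of irrational $P$ with $s<k$.} Since $k\leq2$, we have $s=1$. So $\dot\phi_1=1$, and \eqref{eq:index} gives $|a_1|\gg Z/W$. If $m=2$, the other term satisfies $|a_2\dot\phi_2|\ll H_0\phi_2(T)/W\leq Z^{1/2+o(1)}/W$ on $I$. Thus $|h\cdot\dot\xi|\gg Z/W$ throughout $I$.

By Lemma~\ref{lem:zeros}, the subset of $I$ on which the inequality in \eqref{eq:deriv} holds is a union of $O(1)$ intervals on which $h\cdot\dot\xi$ is monotone. The first derivative test for oscillatory integrals bounds the left side of \eqref{eq:fourier} by $O(QZ^{-c_3})$. As $Q=Z^{o(1)}$, this completes the proof.
\end{proof}

\section{Proving Theorem~\ref{thm:A} and the corollaries}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If \cB{} holds, apply parts (i) and (iii) of Theorem~\ref{thm:B}. Otherwise $P$ is rational and $g\ll\log t$. Then $\Lambda_\epsilon$ is bounded, so \cA{} fails. We must show that the density is not $6/\pi^2$. Let $q$ be the denominator of $P$, and put $r(n):=q(\fl{f(n)}-P(n))$. This integer is divisible by $G(n)$.

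Suppose that $g$ is bounded. Since $g$ is eventually monotone, $r(n)$ is eventually periodic. On a residue class where $r=0$, we have $n\mid q\fl{f(n)}$, so $G(n)>1$ for $n>q$. On a class where $r\neq0$, the sequence $G(n)=\gcd(n,\fl{f(n)},r)$ is eventually periodic. So the density is rational.

Suppose that $g$ is unbounded. There is $C\in\N$ such that $|r(n)-qg(N)|\leq C$ for $n\in(N,2N]$ and large $N$. For $|j|\leq C$, choose disjoint finite sets $\mathcal Q_j$ of primes not dividing $q$, with $\prod_{\ell\in\mathcal Q_j}(1-1/\ell)\leq1/(4C+2)$. There are arbitrarily large real $N$ for which $qg(N)$ is an integer congruent to $-j$ modulo each $\ell\in\mathcal Q_j$, for every $j$. If $r(n)=qg(N)+j$ and $G(n)=1$, then $n$ has no prime factor in $\mathcal Q_j$. So at most $(1/2+o(1))N$ integers $n\in(N,2N]$ have $G(n)=1$. Since $1/2<6/\pi^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
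Here $\Lambda_\epsilon(t)\asymp_\epsilon\min_q(q+t\|q\alpha\|)$ and $\log_3\hgt(g(t))\sim\log_4t$. So \cA{} fails for rational $\alpha$. Let $\alpha$ be irrational. If $\log_4(1/\|q\alpha\|)\gg q$ along a sequence $q\to\infty$, then \cA{} fails at $t=1/\|q\alpha\|$. Conversely, suppose that $q+t\|q\alpha\|\ll\log_4t$ along a sequence $t\to\infty$. Then $1/\|q\alpha\|\geq\sqrt t$ for large $t$. Hence $q\to\infty$ and $q\ll\log_4(1/\|q\alpha\|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
If \cA{} fails, then Lemma~\ref{lem:scales} shows that $g$ is unbounded and $|g|\ll\log t\log_4t$. This excludes (a) and (b). It also gives denominators $q\ll(\log_4T)^{1/c_1}$ with $\|q\alpha\|\leq q/T$. In case (c) the number $\alpha$ is irrational, so $q\to\infty$. These two bounds then contradict the hypothesis on $\alpha$.
\end{proof}

Our first example shows that for triples no analogue of (A) is necessary.

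\begin{Proposition}\label{prop:slow}
Let $u\in\Hardy$ be positive, with $\log t\prec u\prec t$. There are $\alpha,\beta\in\R$ such that $(u,\alpha u,\beta u)$ obeys the zeta law.
\end{Proposition}

\begin{proof}
We use Khintchine's theorem on singular linear forms \cite{Kh}. For any positive decreasing $\psi$, it provides $\Q$-linearly independent numbers $1,\alpha,\beta$ such that, for all large $X$, some $h\in\Z^3$ satisfies $0<|h|\leq X$ and $|h\cdot(1,\alpha,\beta)|\leq\psi(X)$. As $tu'$ increases to infinity, we may take $\psi(tu'(t))=1/u(t)$. Then $\hgt(g(t))\leq tu'(t)+1$, so \cA{} holds. Condition \cB{} follows from the independence.
\end{proof}

The second example shows that the restriction in Theorem~\ref{thm:B}(iii) is needed.

\begin{Proposition}\label{prop:example}
There are $\alpha\in\R^3$ and $\beta\in\R$ such that $f(t)=\alpha t+(\log t,\beta\log t,\log_3t)$ obeys the zeta law although \cA{} fails.
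\end{Proposition}

\begin{proof}
Let $\sigma(m,x)$ be the sum of $1/\ell$ over the primes that divide some integer in $[m-x,m+x]$. For $2\leq x\leq M^{3/4}$, its mean over $m\in[M,2M]$ is
\[
\ll\sum_{\ell\leq3M}\frac1\ell\min\Big(1,\frac x\ell\Big)\ll\log x.
\]
Divide by $\sqrt x$ and sum over powers of two $x$. This shows that there are arbitrarily large $m$ with
\begin{equation}\label{eq:generic}
\sigma(m,x)\ll\sqrt x\qquad(1\leq x\leq\sqrt m),
\end{equation}
where the implied constant is absolute.

Start with $b_1=q_1=2$. Given $q_j$, choose a power of two $T_j=q_{j+1}$ such that $\log_6T_j\geq q_j$ and $m_j:=\fl{q_j\log_3T_j}$ satisfies \eqref{eq:generic}. This is possible because $\fl{q_j\log_32^i}$ takes all large integer values. Let $b_{j+1}$ be the largest power of two not exceeding $\log T_j/(\log_3T_j)^2$. Put
\[
\alpha:=\sum_j\mathbf e_j/q_j,\qquad\beta:=\sum_j1/b_j,
\]
where $\mathbf e_j$ runs cyclically through the standard basis of $\R^3$. The partial sums $\alpha^{(j)}$ and $\beta^{(j)}$ have denominators $q_j$ and $b_j\leq q_j$.

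If $h\cdot\alpha\in\Z$, then $h\cdot\alpha^{(j)}=h\cdot\alpha$ for all large $j$, which forces $h=0$. So \cB{} holds.

We check that \cA{} fails. Taking $p=\alpha^{(j)}t$ gives $\Lambda_\epsilon(T_j)\ll q_j$. Put $v:=\log_3T_j$. For $0<|h|\leq\sqrt v$ we have
\[
h\cdot g(T_j)=(h_1+h_2\beta^{(j)})\log T_j+h_2(\beta-\beta^{(j)})\log T_j+h_3v.
\]
The three terms do not all vanish. When nonzero, the first has size at least $(\log T_j)/b_j$, the second has size $\asymp|h_2|v^2$, and the third has size $|h_3|v$. So the first nonzero term dominates, and $\hgt(g(T_j))\gg\sqrt v$. Hence $\log_3\hgt(g(T_j))\gg q_j$, as required.

For the zeta law it suffices to prove \eqref{eq:tight}. We show that, for fixed $\epsilon$ and suitable $h$, the term involving $\Pi_h$ in \eqref{eq:tail} is $O_\epsilon(\Lambda^{-1/2})$. This is enough, since $\Lambda\to\infty$. Put $H:=\hgt(g(N))\leq1+\log_3N$. By \eqref{eq:height}, we may assume that $\Lambda\leq(\log_3H)^2$. Since $p$ is linear, it follows that
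\[
\epsilon qV\leq\Lambda\ll(\log_6N)^2.
\]
Define $j$ by $q_j^2\leq N<q_{j+1}^2$. If $p\neq\alpha^{(j)}t$, then $1/(qq_j)\ll V/N+1/q_{j+1}$, which is false for large $N$. So $q=q_j$.

If $\log N\leq b_{j+1}$, the vector $(-b_j\beta^{(j)},b_j,0)$ shows that $H\ll q_j$. This contradicts $\epsilon q_j\leq(\log_3H)^2$ for large $j$. Therefore $b_{j+1}<\log N<2\log T_j$, and so $\log_3N=\log_3T_j+o(1)$.

Now take $h=(0,0,1)$. The factors of $\Pi_h$ lie within distance $x$ of $m_j$, where $x\ll qV$ and $x\leq\sqrt{m_j}$. By \eqref{eq:generic}, $\sum_{\ell\mid\Pi_h}1/\ell\ll\sqrt{qV}\ll_\epsilon\sqrt\Lambda$.
\end{proof}

\section{Some open questions}\label{sec:open}

\paragraph{\thesection.1.}
Theorem~\ref{thm:B}(iv) is a statement about Baire category. The corresponding question for measure remains open.

\begin{Question}
Let $k\geq3$, and assume that \cB{} holds and \cA{} fails. For which $P$ and $g$ does $P+\lambda g$ obey the zeta law for Lebesgue almost every $\lambda$?
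\end{Question}

\paragraph{\thesection.2.}
Some upper bound on growth is needed, since $n\mid\Gamma(n)$ for all composite $n>4$.

\begin{Question}
Does \eqref{eq:main} hold, with $k=1$, for every logarithmico-exponential function $f$ that grows faster than all polynomials and satisfies $\log f\prec t$?
\end{Question}

\paragraph{\thesection.3.}
Question~3 of \cite{BR} asks whether $\fl{f_1(n)},\ldots,\fl{f_k(n)}$ alone are coprime with density $1/\zeta(k)$, assuming (A), (B) and $f_1\prec\cdots\prec f_k$. A simpler form of the argument in Section~\ref{sec:bad} shows that they need not be.

Take $f_1=\log t\log_3t$ and $f_2=\lambda\log t\,(\log_3t)^2$, with $1<\lambda<2$. Given a large $N_0$, put $L:=\lceil(\log_3N_0)^3\rceil$. The Chinese remainder theorem gives a modulus $Q=\exp(O(L^2\log L))=(\log N_0)^{o(1)}$ and a class $(y_1,y_2)\bmod Q$ such that $\gcd(y_1+i,y_2+j,Q)>1$ for $0\leq i,j\leq L$. Choose a real $N\in[N_0,N_0^2]$ with $f_1(N)\in y_1+Q\Z$. Both functions increase by $o(L)$ on $[N,2N]$. So if $f_2(N)\in(y_2,y_2+1)+Q\Z$, then no $n\in(N,2N]$ gives a coprime pair. These $\lambda$ form an open set whose gaps have length $o(1)$. By Baire's theorem, the density $6/\pi^2$ fails for a residual set of $\lambda\in(1,2)$.

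\begin{Question}
What is the analogue of \cA{} for $\gcd(\fl{f_1(n)},\ldots,\fl{f_k(n)})$?
\end{Question}

\end{document}
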